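# Hydrodynamic poles and many-body chaos in holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pole-skipping is the statement that the hydrodynamic pole of the energy density two-point function reaches the point $\omega=i\lambda$, $k=i\lambda/v_B$ set by quantum chaos, and loses its residue there. Near-horizon arguments locate this point but do not determine which pole passes through it. We prove that a continuous line of quasinormal modes joins the sound mode to this point in every stable black brane of Einstein gravity coupled to scalars, for an arbitrary potential and any number $d\geq2$ of spatial dimensions. The proof uses a norm which, at imaginary frequencies below $i\lambda$, has a single negative direction. The same norm gives the residue of the skipped pole. For Schwarzschild-AdS in all dimensions, and for the diffusive axion model at all strengths of momentum relaxation, we prove that the line is analytic and stays at purely imaginary momentum.

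## I. Introduction

In a holographic theory at temperature $T$, out-of-time ordered correlators depart from their initial value as $e^{\lambda(t-|\vec x|/v_B)}$ [1], with the largest allowed Lyapunov exponent $\lambda=2\pi T$ [2]. This growth singles out the special point

$$\omega=i\lambda,\qquad k=ik_0,\qquad k_0=\lambda/v_B. \tag{1.1}$$

The same point appears in the retarded two-point function $G^R(\omega,k)$ of the energy density [3,4]. The phenomenon is called pole-skipping, and as formulated in [4,5] it consists of two claims. First, the hydrodynamic pole of $G^R$, followed to complex $\omega$ and $k$, reaches (1.1). Second, its residue vanishes there.

Blake, Davison, Grozdanov and Liu [5] showed that one of Einstein's equations degenerates on the horizon at (1.1). This produces an extra ingoing solution, so that generically some line of poles meets a line of zeros. Their argument has been extended to higher-derivative theories [6] and rotating black holes [7], and the special solution has been related to replica geometries [8].

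These arguments are local in $(\omega,k)$, so they do not address the first claim. A black brane has infinitely many poles, and (1.1) lies outside the hydrodynamic regime. A general gravitational argument that the relevant pole is hydrodynamic was posed as an open problem in [5]. To our knowledge, the evidence so far consists of numerical calculations in particular backgrounds [3,5,9,10] and a few solvable cases and limits. Yet this is the claim that ties chaos to energy conservation, and it is an input to proposed bounds on transport [11].

In this paper we give such an argument. We fix an imaginary frequency and regard the momentum as the eigenvalue, writing

$$\omega=i\lambda\nu,\qquad z=-k^2 .$$

Hydrodynamics applies near $(\nu,z)=(0,0)$, and the special point is $(1,k_0^2)$. Our results are as follows.

1. Consider any Einstein-scalar black brane that is stable at long wavelengths and has a sound mode, in the sense of Section II A. There is a continuous function $z_*(\nu)$ such that $(\nu,z_*(\nu))$ is a quasinormal mode for every $0<\nu\le1$. It coincides with the sound dispersion relation at small $\nu$, and $z_*(1)=k_0^2$.

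2. Suppose that no quasinormal mode with vanishing horizon value of $\delta g_{vv}$ happens to lie at (1.1). Then this is the only line of poles through (1.1). Its residue vanishes there, with a coefficient given by (3.5).

3. For Schwarzschild-AdS$_{d+2}$ with any $d\ge2$, the function $z_*$ is real and analytic, and $\nu^2k_0^2<z_*<\nu k_0^2$ for $0<\nu<1$. In the axion model of [5], for every $m/T>0$, the diffusion pole continues analytically along imaginary $k$ to (1.1).

The third result proves the numerical observations of [3] and [5]. In the generality of the first, the line may collide with other poles and pass through complex $z$. Section III B explains its relation to analytic continuation.

The mechanism is as follows. Modes of different $z$ are orthogonal with respect to a norm whose density is positive. For $\nu<1$ the norm diverges at the horizon through a single term, proportional to $|\delta g_{vv}|^2$, and its finite part has one negative direction. At most one value of $z$, up to complex conjugation, can then carry a mode of non-positive norm. At small $\nu$ the sound mode is such a mode. This property cannot be lost as $\nu$ grows, and as $\nu\to1$ it can survive only at the special point.

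Several ingredients are borrowed. Modes of complex momentum at fixed frequency were studied in [12]. Natsuume and Okamura [10] computed the spectrum at real $\nu$ numerically for pure gravity in AdS$_5$, and observed that the special mode is singular at the tip of the Euclidean cigar. Our counting of non-positive modes follows Pontryagin's theory of indefinite inner products, and finite-part norms of this kind are known for Bessel operators [13]. We prove the statements we need directly.

Section II constructs the norm. Section III proves the first two results and Section IV the third. Section V discusses open questions, and the appendices contain supporting calculations.

## II. Einstein's equations at imaginary frequency

### A. Setup

We take $d\ge2$, any number $N\ge0$ of scalars, and a real analytic potential:

$$S=\int d^{d+2}x\sqrt{-g}\left(\mathcal R-\tfrac12\,\partial\phi\cdot\partial\phi-V(\phi)\right). \tag{2.1}$$

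The background is

$$ds^2=d\rho^2-a(\rho)^2dt^2+b(\rho)^2d\vec x^{\,2},\qquad \phi=\phi(\rho). \tag{2.2}$$

It has a regular horizon at $\rho=0$, where $a/\rho$, $b$ and $\phi$ are analytic in $\rho^2$ and $a'(0)=\lambda$. It is asymptotically AdS, with $a/b\to1$. The scalars obey the standard Dirichlet conditions and are dual to operators of dimension greater than $(d+1)/2$. The background may have sources for these operators.

We choose units with $b(0)=1$. The shock wave formula for $k_0$ [1,5] then reads $k_0^2=d\,b''(0)$. This is positive, because $(b'/a)'=-b\,\phi'^2/(2da)\le0$ and $b'/a>0$ at infinity.

We define $G^R$ by $\delta\langle T^{00}\rangle=G^R j$, where $\delta g_{tt}=2j$ is the perturbation of the boundary metric, and we ignore contact terms. We make two assumptions about the state.

**(A1) Stability at long wavelengths.** As $k\to0$, quasinormal frequencies do not accumulate at any point with $\mathrm{Im}\,\omega>0$.

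**(A2) Sound.** At small $\omega$ and $k$, $G^R$ has the sound pole of hydrodynamics [14], with $c_s^2$ finite and non-zero:

$$G^R\simeq\frac{(\varepsilon+P)k^2}{c_s^2k^2-\omega^2}. \tag{2.3}$$

For $k\neq0$, longitudinal perturbations can be put in Regge–Wheeler gauge [15]. The gauge transformation is local and covariant, so it preserves regularity on the future horizon. After imposing the traceless $ij$ Einstein equation, the perturbation is

$$\begin{aligned}\delta ds^2&=e^{\lambda\nu t+ikx}\Big[a^2(h+\eta K)dt^2+2aH\,dt\,d\rho+(h-\eta K)d\rho^2+\tfrac2d\,b^2K\,d\vec x^{\,2}\Big],\\ \delta\phi&=e^{\lambda\nu t+ikx}\chi ,\end{aligned} \tag{2.4}$$

where $\eta=1-2/d\ge0$. We write $U=(h,H,K,\chi)$ and define

$$A=\frac{a'}a,\quad B=\frac{b'}b,\quad w=\frac{\lambda\nu}a,\quad \zeta=\frac z{b^2},\quad \Pi=\chi'-\tfrac12\phi'(h-\eta K).$$

The $ti$, $\rho i$, $t\rho$ and scalar equations, derived in Appendix A, are

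$$H'+\big(2A+(d-2)B\big)H=w(h+K), \tag{2.5a}$$

$$(h-K)'+(d-2)B(h-K)+2Ah=wH+\phi'\cdot\chi, \tag{2.5b}$$

$$2K'=dB(h-K)+2AK-\zeta H/w-\phi'\cdot\chi, \tag{2.5c}$$

$$\begin{aligned}\chi''+(A+dB)\chi'+(\zeta-w^2-V_{\phi\phi})\chi={}&(\phi''-A\phi'+2B\phi')h\\&-\eta(\phi''+A\phi')K+(\phi'\cdot\chi)\phi' .\end{aligned} \tag{2.5d}$$

Given these, the $\rho\rho$ equation is $\mathcal C=0$, where

$$\begin{aligned}\mathcal C={}&dBwH+dB(A-B)(h+\eta K)+2\big[A(A-B)-w^2\big]K\\&-\zeta\,(h-K+AH/w)-\phi'\cdot\Pi+\phi''\cdot\chi .\end{aligned} \tag{2.6}$$

By the Bianchi identity, (2.5) implies the other Einstein equations together with $(ab^d\mathcal C)'=0$. The solutions therefore form a space of dimension $2N+2$. We always take $\nu$ real, so the complex conjugate of a solution at $z$ is a solution at $\bar z$.

### B. Near-horizon expansion

Let $X=h+H$ and $Y=h-H$. The ingoing null coordinate obeys $a\,dv=a\,dt+d\rho$. A perturbation is therefore regular on the future horizon when $\rho^2X$, $K$, $\chi$ and $Y/\rho^2$ each equal $\rho^\nu$ times an analytic function of $\rho^2$.

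In terms of $u=(\rho^2X,\,K,\,Y,\,\chi,\,\rho\chi')$, equations (2.5) take the form $\rho u'=\mathcal A(\rho^2)u$, with $\mathcal A$ analytic. Keeping only $\mathcal A(0)$, they read

$$\begin{aligned}\rho(\rho^2X)'&=\nu\rho^2X, &\qquad \rho K'&=K+\tfrac14\big(k_0^2-z/\nu\big)\rho^2X,\\ \rho Y'&=-(2+\nu)Y+\rho K'-\nu K, & \rho(\rho\chi')'&=\nu^2\chi .\end{aligned}$$

The eigenvalues of $\mathcal A(0)$ are $\nu$, $-\nu$, $1$ and $-2-\nu$. For $\nu>0$, none of them equals $\nu+2n$ with $n\ge1$. Hence the convergent series $u=\rho^\nu\sum_nu_n\rho^{2n}$ is fixed by its first term, analytically in $\nu$ and $z$. The first term must be $u_0=(c,K_0,0,\chi_0,\nu\chi_0)$, with

$$(z-\nu k_0^2)\,c=4\nu(1-\nu)K_0 . \tag{2.7}$$

The horizon value of $\delta g_{vv}$ is proportional to $c$, and (2.7) is the horizon equation of [5].

From now on $0<\nu<2$. For $\nu\ne1$ the expansion of $ab^d\mathcal C$ has no constant term, so $\mathcal C=0$. The same holds at $\nu=1$ by continuity. There are thus $N+1$ ingoing solutions at every point except the special point, where there are $N+2$.

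The source-free solutions, which leave the boundary metric and scalar sources unchanged, also form a space of dimension $N+1$. This space has a basis that is analytic in $(\nu,z)$ for $z\ne0$ and real for real $z$ (Appendix B). A quasinormal mode is a non-zero solution that is both ingoing and source-free. Counting dimensions shows that one always exists at the special point.

### C. A norm for quasinormal modes

Let $U_1$ and $U_2$ be solutions with the same $\nu$ and with momenta $z_1$ and $z_2$. Write $F\wedge G=F_1G_2-F_2G_1$, where a factor of $\zeta$ inside $F$ takes the value belonging to that solution. The symplectic form for radial evolution is

$$\Omega(U_1,U_2)=ab^d\Big[\frac{\zeta H}{2w}\wedge(h+\eta K)+\big(wH+(A-B)h\big)\wedge K-\Pi\wedge\chi\Big]. \tag{2.8}$$

Appendix A shows that it obeys

$$\begin{gathered}\Omega'=(z_1-z_2)\,\mathcal N(U_1,U_2),\\ \mathcal N=ab^{d-2}\Big[\tfrac12X_1X_2+\tfrac12Y_1Y_2+\eta K_1K_2+\chi_1\cdot\chi_2\Big].\end{gathered} \tag{2.9}$$

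The density $\mathcal N(\bar U,U)$ is non-negative, whatever the potential.

For ingoing solutions, $\mathcal N=\frac12\lambda c_1c_2\,\rho^{2\nu-3}+O(\rho^{2\nu-1})$. Only the first term can fail to be integrable. For $\nu\neq1$ we define the finite part

$$(U_1,U_2)_\rho=\lim_{\epsilon\to0}\left[\int_\epsilon^\rho\mathcal N\,d\rho-\frac{\lambda\,c_1c_2}{4(1-\nu)}\,\epsilon^{2\nu-2}\right]. \tag{2.10}$$

Near the horizon, $\Omega$ is $\rho^{2\nu-2}$ times a series in $\rho^2$, so it has no constant term. For source-free solutions, $\mathcal N$ is integrable at infinity and $\Omega$ vanishes there (Appendix B). Integrating (2.9) gives

$$\Omega(U_1,U_2)\big|_\rho=(z_1-z_2)\times\begin{cases}(U_1,U_2)_\rho&\text{both ingoing},\\[2pt]-\int_\rho^\infty\mathcal N\,d\rho&\text{both source-free}.\end{cases} \tag{2.11}$$

For quasinormal modes we write $(U_1,U_2)=(U_1,U_2)_\infty$ and call $(\bar U,U)$ the norm. Equation (2.11) implies

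$$(\bar z_1-z_2)\,(\bar U_1,U_2)=0 . \tag{2.12}$$

In particular, a mode with non-real $z$ has zero norm.

### D. Residues

The form $\Omega$ is non-degenerate on the solutions at any $z\ne0$. To see this, note that on the $(2N+3)$-dimensional space of data at a fixed radius, its kernel is spanned by

$$(H,\ h+\eta K,\ K)=\big(A-B,\ -w,\ \zeta/2w\big),\qquad\chi=\Pi=0 .$$

This vector has $\mathcal C=(1+\eta)\zeta^2/2w\neq0$, so it is transverse to the space of solutions.

By (2.11), the ingoing and source-free solutions form Lagrangian subspaces. Choose analytic bases $I_i$ and $F_l$ for them, real at real $z$, and set

$$W_{il}(\nu,z)=\Omega(I_i,F_l).$$

Quasinormal modes occur at the zeros of $\det W$. The left and right kernels of $W$ both parametrise the modes. Differentiating (2.11) shows that $\partial_zW$, evaluated between these kernels, is the product $(U_1,U_2)$.

The inverse of an analytic matrix has a simple pole exactly when its derivative pairs the two kernels non-degenerately, and the residue is the inverse of that pairing. Let $U_p$ be a real basis of modes at a real point $z_0$, with Gram matrix $g_{pq}=(U_p,U_q)$. Then

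$$\Gamma(z)\equiv\sum_{i,l}F_l\,(W^{-1})_{li}\,I_i^{\mathsf T}=\frac{\sum_{p,q}U_p\,(g^{-1})_{pq}\,U_q^{\mathsf T}}{z-z_0}+\text{regular} \tag{2.13}$$

if $g$ is invertible, and otherwise $\Gamma$ has a higher-order pole. Here each solution is represented by its column of data at one fixed radius.

Now let $U_j$ be a solution with source $j$, analytic in $z$. The ingoing solution with this source is

$$U_j-\sum_{i,l}F_l\,(W^{-1})_{li}\,\Omega(I_i,U_j).$$

For a source-free solution $U$ we have $\Omega(U,U_j)=j\,\mathcal E$, where $\mathcal E$ is its energy density $\delta\langle T^{00}\rangle$ (Appendix B). Hence, when $g$ is invertible,

$$G^R=\frac{\sum_{p,q}\mathcal E_p\,(g^{-1})_{pq}\,\mathcal E_q}{z_0-z}+\text{regular}. \tag{2.14}$$

If every mode at $z_0$ has positive norm, the numerator is non-negative.

## III. From the sound mode to the special point

### A. Modes of non-positive norm

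In this subsection $0<\nu<1$. We call $z\neq0$ *exceptional* if it carries a quasinormal mode of non-positive norm. Every non-real zero of $\det W$ is exceptional. Exceptional points have four properties.

**(i) For each $\nu$, at most one exceptional point has $\mathrm{Im}\,z\ge0$.**

Suppose that $z_1\ne z_2$ are two such points, with non-positive modes $U_1$ and $U_2$. Then $\bar z_1\ne z_2$, so the modes are orthogonal and every linear combination has non-positive norm.

Some non-trivial combination has $c=0$. For it the subtraction in (2.10) is absent, so the norm is the integral of a non-negative density. This forces $h=H=\chi=0$. Equation (2.5a), which does not contain $z$, then gives $K=0$. Thus $U_1\propto U_2$.

However, a solution for two different values of $z$ has $H=0$ by (2.5c), $\chi=0$ by (2.5d), $h=K$ by (2.6), and $h=-K$ by (2.5a). It therefore vanishes, which is a contradiction. Note that (i) also shows that $\det W$ is not identically zero in $z$.

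**(ii) For any $\nu_0>0$, the exceptional points with $\nu_0\le\nu<1$ are bounded.**

Suppose instead that $|z_n|\to\infty$. Normalise the modes by $|K_0|^2+|\chi_0|^2=1$, which (2.7) allows at large $|z|$. On a subsequence, $\nu_n$, $K_0$, $\chi_0$ and $z_n/|z_n|$ converge. Call the first limit $\nu\in[\nu_0,1]$ and the last $q^2$.

Rescale the radius to $s=|z_n|^{1/2}\rho$, and multiply the mode by $|z_n|^{\nu_n/2}$. This leaves $K_0$ and $\chi_0$ unchanged and multiplies the norm by a positive constant. The coefficient $c$ becomes

$$\hat c=\frac{4\nu_n(1-\nu_n)|z_n|}{z_n-\nu_nk_0^2}\,K_0 .$$

On compact intervals of $s$, the system of Section II B converges to that of Rindler space. The rescaled modes therefore converge to its ingoing solution,

$$(X,\,K,\,Y)=C\,K_0\big(-J_{\nu-2},\,J_\nu,\,-J_{\nu+2}\big)(qs),\qquad \chi=C\,\chi_0J_\nu(qs),$$

with $C\ne0$. The finite parts truncated at any fixed $s=\Sigma$ also converge. This remains true when $\nu_n\to1$, because $|\hat c|^2/(1-\nu_n)\to0$.

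The integral $\int^\infty s\,|J_\mu(qs)|^2ds$ diverges for every $q\ne0$. The limiting truncated norm is therefore positive for large enough $\Sigma$. Since the region $s>\Sigma$ contributes non-negatively, the full norm is positive for large $n$, which is a contradiction.

**(iii) If $z_n$ is exceptional at $\nu_n\to\nu\in(0,1)$, every limit point of $z_n$ is exceptional at $\nu$.**

The limit point is non-zero by (A1). Normalise $(c,K_0,\chi_0)$ to unit length and pass to a convergent subsequence. The limiting solution is non-zero, ingoing and source-free. The truncated norms converge, and each is bounded above by the corresponding full norm. Hence all truncated norms of the limit are non-positive, and so is its full norm.

**(iv) If there is an exceptional point at $\nu$, there is one at all nearby frequencies.**

A non-real zero of $\det W$ persists by Rouché's theorem, so let the exceptional point $z_0$ be real. Suppose there are no exceptional points along some sequence $\nu_n\to\nu$.

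Draw a small circle around $z_0$ that encloses no other zero of $\det W(\nu,\cdot)$. By (2.13), the poles of $\Gamma(\nu_n,\cdot)$ inside it are simple, with positive semidefinite residues. The sum of these residues is a contour integral that converges as $n\to\infty$. Each residue is therefore bounded. The poles all approach $z_0$, so

$$\oint(z-z_0)^m\,\Gamma(\nu,z)\,dz=\lim_{n\to\infty}\oint(z-z_0)^m\,\Gamma(\nu_n,z)\,dz=0\qquad(m\ge1).$$

Thus $\Gamma(\nu,\cdot)$ has a simple pole at $z_0$ with a positive semidefinite residue. By (2.13), the Gram matrix at $z_0$ is positive definite, contradicting the assumption that $z_0$ is exceptional.

### B. The two endpoints

At small $\nu$, the sound pole of (2.3) takes the form

$$G^R\simeq-\frac{(\varepsilon+P)\lambda^2\nu^2}{c_s^4}\,\frac1{z_s-z},\qquad z_s\simeq\frac{\lambda^2\nu^2}{c_s^2}. \tag{3.1}$$

Since $\varepsilon+P>0$, the numerator is negative. Comparison with (2.14) shows that the sound pole is exceptional.

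The set of $\nu\in(0,1)$ that have an exceptional point is therefore non-empty. It is open by (iv) and closed by (ii) and (iii), so it is the whole interval. By (i), it defines a unique function $z_*(\nu)$ with $\mathrm{Im}\,z_*\ge0$. This function is continuous by (i)–(iii), and it equals $z_s$ at small $\nu$.

It remains to take $\nu\to1$. By (ii), $z_*$ stays bounded. Suppose that it has a limit point different from $k_0^2$, and normalise $|K_0|^2+|\chi_0|^2=1$ along the corresponding sequence. Equation (2.7) gives $c=O(1-\nu)$. The singular term then contributes only $O(1-\nu)$ to (2.10).

On a subsequence, the norm truncated at a fixed radius thus tends to the ordinary integral of $\mathcal N$ for a non-zero solution. That integral is positive, so the modes eventually have positive norm. This contradiction proves that

$$\lim_{\nu\to1}z_*(\nu)=k_0^2 , \tag{3.2}$$

which establishes our first result. We have also shown that, for $0<\nu<1$, every mode away from $z_*$ and $\bar z_*$ has real $k^2$ and positive norm.

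As a continuous root of the analytic function $\det W$, the function $z_*$ is analytic except at isolated values of $\nu$ where it meets other modes. At an ordinary collision, two real roots merge and become a complex pair. The spectral curve is smooth at such a point, and the line remains an analytic continuation of the sound dispersion relation. If the line runs exactly into a singular point of the spectral curve, where distinct branches intersect, our proof guarantees continuity only.

### C. Green's function near the special point

We now assume that no quasinormal mode at $(1,k_0^2)$ has $c=0$. This excludes the coincidence that an ordinary mode of finite norm lies at the special point.

The series of Section II B defines data $U[c,K_0,\chi_0]$ at a small fixed radius. These data are analytic in $(\nu,z)$, whether or not (2.7) holds. The response to a source $j$ is determined by (2.7) together with the $N+1$ equations

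$$\Omega\big(U[c,K_0,\chi_0]-U_j,\ F_l\big)=0 .$$

By our assumption, these can be solved for $K_0$ and $\chi_0$ near the special point. In particular $K_0=\kappa_1c+\kappa_2j$, with $\kappa_{1,2}$ analytic. Equation (2.7) becomes

$$\big[z-\nu k_0^2-4\nu(1-\nu)\kappa_1\big]\,c=4\nu(1-\nu)\kappa_2\,j . \tag{3.3}$$

At the special point the bracket vanishes and has unit $z$-derivative. Exactly one line of modes therefore passes through it. This line is real and analytic, and $G^R$ has at most a simple pole on it. By (3.2), it is the line $z_*(\nu)$.

Normalise the mode on this line by $c=1$, and let $K_*$ and $\mathcal E_*$ be its values of $K_0$ and $\delta\langle T^{00}\rangle$ at $\nu=1$. Equations (3.3) and (2.10) give

$$z_*'(1)=k_0^2-4K_*,\qquad (U,U)=\frac{\lambda}{4(\nu-1)}+O(1). \tag{3.4}$$

Inserting the norm in (2.14), we find

$$G^R=\frac{4\mathcal E_*^2\,(\nu-1)/\lambda+O\big((\nu-1)^2\big)}{z_*(\nu)-z}+\text{analytic}. \tag{3.5}$$

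This is our second result. The pole is skipped because the norm of its mode diverges. In terms of displacements from (1.1), the leading direction-dependent part of $G^R$ is

$$\frac{4\mathcal E_*^2}{\lambda}\,\frac{\delta\omega}{(k_0^2-4K_*)\,\delta\omega-2\lambda k_0\,\delta k}. \tag{3.6}$$

The denominator reproduces the slope derived in [5], while the numerator fixes the size and sign of the effect. With scalars present, we have not excluded an accidental zero of $\mathcal E_*$, in which case the residue vanishes faster.

## IV. Models in which the momentum stays imaginary

### A. Schwarzschild-AdS in any dimension

Here $N=0$, $b=r$ and $a^2=r^2f$, with $f=1-r^{-d-1}$. The chaos parameters are $\lambda=(d+1)/2$ and $k_0^2=d(d+1)/2$. Define

$$\alpha=\frac{2d}{d+1}\in(1,2),\qquad \hat z=\frac z{k_0^2},\qquad e=\frac{1-\nu^2/\hat z}{\alpha-1},\qquad y=1-f,\qquad\theta=f\partial_f .$$

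The Kovtun–Starinets variable [16] is $Z=f\,[\,h+\eta K+2AK/(dB)\,]$. As shown in Appendix C, it obeys

$$\mathcal LZ\equiv\theta^2Z+\frac f{f+e}\,(Z-2\theta Z)-\frac{\nu^2-\alpha\hat zf}{4y^\alpha}\,Z=0 . \tag{4.1}$$

Source-free solutions have $Z=O(y)$. We will trap the sound mode in the region

$$\nu^2<\hat z<\nu,\qquad 0<\nu<1 . \tag{4.2}$$

We first construct a positive function with $\mathcal LZ<0$ on each edge of this region. Both estimates use $y^\alpha\ge y^2$ and

$$y^\alpha\le1-\alpha f+(\alpha-1)f^2 .$$

The latter holds because the Taylor coefficients of $(1-f)^\alpha$ beyond first order are positive and sum to $\alpha-1$.

On the edge $\hat z=\nu$, take $Z_+=f^{\nu/2}y^\beta$ with $\beta=(\alpha-\nu)/2\in(0,1)$. Then

$$\frac{\mathcal LZ_+}{Z_+}=-\frac f{y^2}(1-\beta)\big[\beta f+(1-\nu)y\big]+\frac{\nu}{4y^\alpha}\big[\nu(y^\alpha-1)+\alpha f\big].$$

The last term is at most $\nu f\,[\,2\beta f+\alpha(1-\nu)y\,]/4y^2$. Hence

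$$\frac{\mathcal LZ_+}{Z_+}\le-\Big(1-\frac\alpha2\Big)\frac f{y^2}\big[\beta f+(1-\nu)y\big]<0 .$$

On the edge $\hat z=\nu^2$ we have $e=0$. Taking $Z_-=f^{1+\nu/2}y^{1/2}$ gives

$$\frac{\mathcal LZ_-}{Z_-}\le-\frac{\nu f}{2y}-\frac f{2y^2}+\frac{\big[1+\nu^2(\alpha-1)\big]f^2}{4y^2}<0 .$$

On each edge, the ingoing solution has the same leading power of $f$ as $Z_\pm$. We may therefore normalise $R=Z/Z_\pm$ to equal $1$ at the horizon. It satisfies

$$\theta\left(\frac{Z_\pm^2}{(f+e)^2}\,\theta R\right)=-\frac{Z_\pm\,\mathcal LZ_\pm}{(f+e)^2}\,R .$$

The quantity in parentheses vanishes at the horizon, so $R$ increases. A source-free solution would instead have $R\to0$ at the boundary. Thus neither edge carries a quasinormal mode.

For small $\nu$ in the region (4.2), the last term of (4.1) is $-\nu^2Z/4$, up to a potential of order $\nu f/y^\alpha$. This is a regular perturbation because $\alpha<2$. The unperturbed ingoing solution is

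$$Z=f^{\nu/2}\big[e-f+\nu(e+f)\big].$$

The boundary condition therefore has a single simple root, $e=1+O(\nu)$. This is the sound mode $\omega^2\simeq k^2/d$, and its norm is negative by (3.1).

Let $(0,\nu_1)$ be the largest interval on which (4.2) contains exactly one zero of $W$, which is simple and has negative norm. By (i), there are no non-real zeros on this interval. Suppose that $\nu_1<1$. Zeros can neither cross the edges nor arrive from the complex plane, so Hurwitz's theorem gives exactly one simple zero at $\nu_1$. Its norm is proportional to $\partial_zW\ne0$ and so is still negative. These properties persist beyond $\nu_1$, which is a contradiction.

The sound mode is therefore real and analytic throughout (4.2), and this region pinches off at the special point.

Finally, (2.7) gives $|c/K_0|>4/k_0^2$ inside (4.2). The source-free solution is unique up to scale, so it has $c\neq0$ at the special point. It also has $\mathcal E_*\ne0$, since for $N=0$ it is determined by its energy density. Equation (3.5) thus holds with no further assumption, and the residue has a simple zero.

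### B. The axion model

The model of [17] relaxes momentum, so its hydrodynamic pole is diffusive. It lies outside Section II, and we treat it directly. With $u=1/r$, the background has

$$f=1-\tfrac12m^2u^2-Mu^3,\qquad M=r_0^3-\tfrac12m^2r_0,\qquad k_0^2=m^2+\frac{3M}{r_0}=2\lambda r_0 .$$

We take $m>0$ and $M\ne0$, since the case $M=0$ is solved in closed form in [5]. Put

$$\gamma=-i\omega,\qquad Q=m^2-z+3Mu,\qquad\sigma=\frac{z(z-m^2)}{6M},\qquad \ell=\int_0^u\frac{du}f .$$

Let $\psi$ be the master field of [5], and set $\Psi=e^{-\gamma\ell}\psi$. With dots denoting $\partial_\ell$, the master equation and Green's function given there become

$$\partial_\ell\big(Q^{-2}\dot\Psi\big)=\Big(\gamma^2+\frac{z(z-m^2)f}Q\Big)Q^{-2}\Psi,\qquad G^R\propto z(z-m^2)\frac{\Psi(0)}{\dot\Psi(0)} . \tag{4.3}$$

The ingoing solution decays as $e^{-\gamma\ell}$.

We also use Chandrasekhar's transformation, whose role in pole-skipping was studied in [18]. The maps

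$$R=\frac{\dot\Psi+\sigma\Psi}Q,\qquad \Psi=Q\dot R-(3Mf+\sigma Q)R \tag{4.4}$$

are inverse to each other up to a factor $\gamma^2-\sigma^2$. They turn (4.3) and the pole condition into

$$\ddot R=\big[\gamma^2-f(z+3Mu)\big]R,\qquad \sigma\dot R(0)=\big(\gamma^2-\tfrac12z\big)R(0). \tag{4.5}$$

**The range $0<z<\min(m^2,k_0^2)$.** Here $Q>0$. Equation (4.3) with $\dot\Psi(0)=0$ is a Sturm–Liouville problem with eigenvalue $-\gamma^2$ and a negative, exponentially decaying potential. A slowly decaying trial function shows that it has a bound state. The ground state is simple and nodeless, and it defines an analytic function $\gamma_1(z)>0$.

As $z\to0$ the potential vanishes, so $\gamma_1\to0$. Integrating (4.3) with $\Psi\simeq e^{-\gamma\ell}$ gives

$$\gamma_1\simeq\frac{6r_0^2+m^2}{4r_0m^2}\,z ,$$

which is the energy diffusion pole of [17].

**The range $\sigma>0$.** Here (4.5) is self-adjoint, with Rayleigh quotient

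$$-\gamma^2=\frac{\int\big[\dot R^2-f(z+3Mu)R^2\big]d\ell-zR(0)^2/2\sigma}{\int R^2d\ell+R(0)^2/\sigma}. \tag{4.6}$$

Whenever a bound state exists, the ground state is the unique nodeless one, and it defines an analytic function $\gamma_2(z)$.

At $z=k_0^2$ we have $\sigma=\lambda$. The function $R=(1-r_0u)e^{\lambda\ell}$ is nodeless, decays, and solves (4.5) with $\gamma=\lambda$. Hence

$$\gamma_2(k_0^2)=\lambda . \tag{4.7}$$

It remains to join $\gamma_1$ to $\gamma_2$.

**The case $M<0$.** Now $k_0^2<m^2$, so both descriptions apply on $0<z<k_0^2$. The first map in (4.4) annihilates no bound state, because $R(0)=\sigma\Psi(0)/Q(0)\ne0$. The second annihilates only $R=Qe^{\sigma\ell}$, which grows. The bound states therefore correspond, and $\gamma_1=\gamma_2$.

**The case $M>0$.** The potential and boundary terms in (4.6) are negative, so $\gamma_2$ exists for all $z>m^2$. The two ranges meet at $z=m^2$, where $\sigma=0$ and $\gamma=m/\sqrt2$ satisfies the boundary condition in (4.5).

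At this point $\Psi=3M(u\dot R-fR)$ and $\dot\Psi=3M\gamma^2uR$. Take $R>0$ at large $\ell$ and integrate towards the boundary. Then $\Psi<0$ up to and including the first zero of $R$. At such a zero, however, $\Psi=3Mu\dot R\ge0$. So neither $R$ nor $\Psi$ has a zero.

The implicit function theorem now gives an analytic solution $\gamma(z)$ of (4.5) through this point, along which $R$ and $\Psi$ remain nodeless. It must equal $\gamma_1$ on the left and $\gamma_2$ on the right.

In both cases, the diffusion pole continues analytically over $0<z\le k_0^2$ and ends at (4.7). There the second map in (4.4) gives $\Psi=0$, so the numerator of $G^R$ vanishes as well. This completes our third result.

## V. Discussion

We have shown that, in Einstein-scalar theories, the sound mode and the mode at the chaos point lie on one continuous line. The line is distinguished by the sign of a norm. Its negative direction comes from the horizon value of $\delta g_{vv}$, the same quantity that obeys the shock wave equation at (1.1). Several questions remain.

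1. *Finite density and higher derivatives.* Our proof uses the positivity of the density (2.9). We have not established an analogue for charged backgrounds, general models of momentum relaxation, or higher-derivative gravity. The near-horizon results of [5,6] do cover these cases.

2. *Collisions.* A light scalar may collide with the sound mode before $\nu=1$. It would be useful to have a condition on $V$ that rules this out, as (4.2) does for pure gravity.

3. *A field theory argument.* At Matsubara frequencies, reflection positivity in a spatial direction requires non-negative numerators in (2.14). Energy conservation requires a negative one at small $\nu$. If the existence of a single negative direction could be shown without gravity, it might explain pole-skipping away from maximal chaos.

## Appendix A: Perturbation equations and the identity (2.9)

Write $\Delta=A-B$, $\Phi=\phi'\cdot\chi$ and $L=\zeta H/2w$. The background obeys $(ab^d\Delta)'=0$ and $\phi''+(A+dB)\phi'=V_\phi$.

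Consider the slices of constant $\rho$. The perturbations of the diagonal mixed components of the extrinsic curvature are

$$\delta\kappa_t=-\tfrac12(h+\eta K)'-\tfrac12A(h-\eta K)+wH,\qquad \delta\kappa_x=\tfrac1dK'-\tfrac12B(h-\eta K).$$

The off-diagonal component is $\delta\kappa_{ti}=-\frac12a\,\partial_iH$, and the intrinsic curvature is $\delta\hat{\mathcal R}=\zeta(h-K)+2w^2K$.

The momentum constraints are

$$\delta\kappa_t+(d-1)\delta\kappa_x=\tfrac12\big[wH+\Delta(h+\eta K)-\Phi\big],\qquad d\,\delta\kappa_x=\Delta K-L-\tfrac12\Phi .$$

These are (2.5b) and (2.5c). Inserting them in the Hamiltonian constraint,

$$2d\big[B\,\delta\kappa_t+(A+(d-1)B)\,\delta\kappa_x\big]-\delta\hat{\mathcal R}=\phi'\cdot\Pi-V_\phi\cdot\chi ,$$

gives (2.6). Equation (2.5a) is $\delta\mathcal R_{ti}=0$.

Define $\mathcal DF=(ab^dF)'/(ab^d)$. The scalar equation is

$$\mathcal D\Pi=\tfrac12(h-\eta K)\phi''-(\delta\kappa_t+d\,\delta\kappa_x)\phi'-(\zeta-w^2-V_{\phi\phi})\chi ,$$

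which becomes (2.5d) on using (2.5b).

To prove (2.9), note that (2.5a) gives

$$\mathcal DL=\tfrac12\zeta(h+K),\qquad\mathcal D(wH)=-2\Delta wH+w^2(h+K).$$

Differentiating (2.8), and using the symmetry of $V_{\phi\phi}$, we obtain

$$\begin{aligned}\frac{\Omega'}{ab^d}={}&\tfrac12\zeta(h+K)\wedge(h+\eta K)+L\wedge(h'+\eta K')\\&+\big(w^2h-2\Delta wH+\Delta h'\big)\wedge K+(wH+\Delta h)\wedge K'\\&+\zeta\chi\wedge\chi+\tfrac12\big[wH+\Delta(h+K)-\tfrac2dL\big]\wedge\Phi\\&-\tfrac12(\phi'\cdot\Pi-\phi''\cdot\chi)\wedge(h-\eta K).\end{aligned}$$

Eliminate $h'$ and $K'$ with (2.5b) and (2.5c), and the first factor on the last line with (2.6). The terms containing $L$ sum to $2L\wedge wH=\zeta H\wedge H$. The other terms containing $\zeta$ sum to

$$\zeta h\wedge h+\eta\,\zeta K\wedge K+\zeta\chi\wedge\chi .$$

The remaining terms cancel in three groups: those containing $wH$, those proportional to $w^2$, and the rest, which are proportional to $\Delta$. Since $\zeta F\wedge F=(z_1-z_2)F_1F_2/b^2$, this proves (2.9).

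## Appendix B: Behaviour near the boundary

We use two standard results of holographic renormalisation in Fefferman–Graham gauge [19].

- A linearised solution is determined by its sources and one-point functions, analytically in $\omega$ and $k$. The one-point functions are constrained only by the Ward identities.
- The one-point functions are the renormalised radial momenta conjugate to the sources.

For $\omega,k\ne0$, the Ward identities fix the longitudinal stress tensor in terms of $\delta\langle T^{00}\rangle$ and the $N$ scalar one-point functions. This gives the basis of $N+1$ source-free solutions.

At equal $z$, (2.8) is the radial form $\delta\pi\wedge\delta q$, evaluated on one solution and the $(t,x)$-reflection of the other. It is gauge invariant, so the second result gives $\Omega(U,U_j)=j\,\mathcal E$.

For the fall-offs, choose $p>(d+1)/2$ smaller than $d+1$ and smaller than all scalar dimensions. In Fefferman–Graham gauge, a source-free solution has $\delta\phi$ and $\delta g_{\mu\nu}/b^2$ of order $b^{-p}$.

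Write $\delta g_{ti}=b^2\partial_iE_t$, and let $2b^2\partial_i\partial_jE$ be the anisotropic part of $\delta g_{ij}$. These structures arise either as free data at order $b^{-d-1}$, or from two boundary derivatives of lower-order terms. Hence

$$E,\ E_t=O(b^{-q-2}),\qquad q=\min(p,d-1)>\tfrac12(d-1).$$

The transformation to (2.4) is generated by

$$\xi_i=-b^2\partial_iE,\qquad\xi_\rho=b^2E',\qquad\xi_t=b^2(\partial_tE-E_t).$$

It gives $h,K,\chi=O(b^{-q})$ and $H=O(b^{-q-1})$, locally uniformly in $(\nu,z)$. Therefore $\mathcal N$ and the gravitational terms of $\Omega$ are $O(b^{d-1-2q})$, which decays exponentially in $\rho$.

For the scalar term, $\chi=\delta\phi+\xi_\rho\phi'$ and $\Pi=\delta\phi'+\xi_\rho\phi''$, so

$$\Pi\wedge\chi=\delta\phi'\wedge\delta\phi+(\phi'\cdot\Pi-\phi''\cdot\chi)\wedge\xi_\rho .$$

The first term is $O(b^{-2p})$. The second is $O(b^{-2q-2})$ by (2.6). Both vanish at infinity after multiplication by $ab^d$.

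## Appendix C: Master equation for Schwarzschild-AdS

Let a dot denote $r\partial_r$, and define

$$\mu=\frac AB=1+\frac{\lambda y}f,\qquad \mathcal H=\frac{wH}B,\qquad v^2=\frac{\lambda^2\nu^2}z,\qquad D=\frac{d-1}{2d}(f+e).$$

Combining (2.5b) and (2.5c) gives the first equation below. The second is (2.6) and the third is (2.5a):

$$\begin{aligned}\dot Z&=(\mu-1)Z-\frac{fD}{v^2}\mathcal H,\\ \frac{2zD}{r^2f^2}K&=\Big[\frac z{r^2f}-d(\mu-1)\Big]\frac Zf-\Big(d-\frac{\mu f}{v^2}\Big)\mathcal H,\\ \dot{\mathcal H}&=-(4\mu+d-3)\mathcal H+\frac{zv^2}{r^2f^2}\Big[\frac Zf-\frac2d(\mu-1)K\Big].\end{aligned}$$

The first two show that $Z$ vanishes identically only for the zero solution. Eliminating $K$ and $\mathcal H$, using $r\partial_r=2(\mu-1)\theta$ and $r^2y^2=y^\alpha$, yields (4.1). For $d=3$ this is the sound channel equation of [16].

## References

[1] S. H. Shenker and D. Stanford, arXiv:1306.0622; D. A. Roberts, D. Stanford and L. Susskind, arXiv:1409.8180.

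[2] J. Maldacena, S. H. Shenker and D. Stanford, "A bound on chaos," arXiv:1503.01409.

[3] S. Grozdanov, K. Schalm and V. Scopelliti, "Black hole scrambling from hydrodynamics," arXiv:1710.00921.

[4] M. Blake, H. Lee and H. Liu, "A quantum hydrodynamical description for scrambling and many-body chaos," arXiv:1801.00010.

[5] M. Blake, R. A. Davison, S. Grozdanov and H. Liu, "Many-body chaos and energy dynamics in holography," arXiv:1809.01169.

[6] S. Grozdanov, arXiv:1811.09641; D. Wang and Z.-Y. Wang, "Pole skipping in holographic theories with bosonic fields," arXiv:2208.01047.

[7] M. Blake and R. A. Davison, "Chaos and pole-skipping in rotating black holes," arXiv:2111.11093.

[8] W. Z. Chua, T. Hartman and W. W. Weng, "Replica manifolds, pole skipping, and the butterfly effect," arXiv:2504.08139.

[9] N. Abbasi and S. Tahery, arXiv:2007.10024; H.-S. Jeong, K.-Y. Kim and Y.-W. Sun, arXiv:2104.13084.

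[10] M. Natsuume and T. Okamura, "Pole-skipping as missing states," arXiv:2307.11178.

[11] S. Grozdanov, "Bounds on transport from univalence and pole-skipping," arXiv:2008.00888.

[12] I. Amado, C. Hoyos, K. Landsteiner and S. Montero, "Absorption lengths in the holographic plasma," arXiv:0706.2750.

[13] L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944); A. Dijksma and Yu. Shondin, J. Differential Equations **164**, 49 (2000).

[14] P. Kovtun, "Lectures on hydrodynamic fluctuations in relativistic theories," arXiv:1205.5040.

[15] T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957); H. Kodama and A. Ishibashi, arXiv:hep-th/0305147.

[16] P. K. Kovtun and A. O. Starinets, "Quasinormal modes and holography," arXiv:hep-th/0506184.

[17] T. Andrade and B. Withers, arXiv:1311.5157; R. A. Davison and B. Goutéraux, arXiv:1411.1062.

[18] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford, 1983); S. Grozdanov and M. Vrbica, arXiv:2303.15921.

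[19] S. de Haro, K. Skenderis and S. N. Solodukhin, arXiv:hep-th/0002230; I. Papadimitriou and K. Skenderis, arXiv:hep-th/0404176.
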